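# A Secondary Term for Class Numbers of Orders in Quartic Fields

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper contains two results on class numbers of orders in totally complex quartic fields, ordered by regulator. The first is an asymptotic formula with a power-saving error term which needs no local conditions. The second identifies a secondary main term and thereby disproves the conjecture with which Pavey's thesis [Pa] ends. We begin with the history of the problem.

Put $L(x)=\int_1^x e^t\,dt/t$. Sarnak [Sa] proved that the class numbers of the real quadratic orders of regulator at most $x$ add up to $L(2x)+O(e^{3x/2}x^2)$. Deitmar [De] treated complex cubic orders under local conditions at two or more primes, and Deitmar and Hoffmann [DH] removed these conditions. The remaining fields of unit rank one are the totally complex quartic ones.

Let $S$ be a finite set of primes. Let $O^c(S)$ be the set of isomorphism classes of orders $\mathcal O$ in totally complex quartic fields $F$ without a real quadratic subfield, such that each $p\in S$ is non-decomposed in $F$ and $\mathcal O$ is maximal at $p$. Let $\lambda_S(\mathcal O)$ be the product of the inertia degrees of the primes of $S$. The regulator is $R(\mathcal O)=2\,|\log|u||$ for a fundamental unit $u$. The class number $h(\mathcal O)$ counts, modulo $F^\times$, the lattices in $F$ with multiplier ring $\mathcal O$. Set
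$$\pi_S(x)=\sum_{\mathcal O\in O^c(S),\ R(\mathcal O)\le x}\lambda_S(\mathcal O)h(\mathcal O).$$

For non-empty $S$ of even cardinality, the main theorem of [Pa] and [DP2] is $\pi_S(x)\sim e^{4x}/8x$. We know of no error term in the literature. It is conjectured in [Pa] that
$$\pi_S(x)=\tfrac12L(4x)+O(e^{3x}/x).\tag{0.1}$$
The definition of $h(\mathcal O)$ in [Pa] also admits lattices with a larger multiplier ring, but the embeddings counted there correspond to our definition. The wider definition only increases $\pi_S(x)$, so our disproof of (0.1) applies to it too.

**Theorem 1.** *For every finite set $S$ of primes, the empty set included,*
$$\pi_S(x)=\tfrac12L(4x)+O(e^{47x/12}).$$

Let $Z(\beta)$ be the statement that no Dedekind zeta function of a quartic field vanishes in $\operatorname{Re}s>\beta$.

**Theorem 2** (Main Theorem). *Let $|S|\ge2$. There is an explicit constant $c_S>0$ such that*
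$$E_S(x)=\pi_S(x)-\tfrac12L(4x)-c_SL(7x/2)$$
*has the following properties.*

*(a) We have $\int_y^{y+1}E_S(x)^2dx\ll e^{(7-1/187+\varepsilon)y}$. Hence $E_S(x)\ll e^{(7/2-1/400)x}$ outside a set of finite measure, and (0.1) is false.*

*(b) For all $x\geq1$ we have $E_S(x)\ll e^{(46/13+\varepsilon)x}$.*

*(c) If $Z(\beta)$ holds for some $\beta<11/12$, then $E_S(x)\ll e^{(7/2-\delta)x}$ for some $\delta>0$ and all $x\geq1$.*

Theorem 1 and parts (a), (b) are unconditional. The half-plane $\operatorname{Re}s>7/8$ was obtained for Dirichlet $L$-functions in [Op], and the preprints [Li], [CW] carry the method over to all number fields. As far as we can tell their abscissae are below $11/12$, which would make (c) unconditional too. We have not checked them and keep $Z(\beta)$ as a hypothesis.

The secondary term arises as follows. The trace formula counts an order with weight $1/|\operatorname{Aut}\mathcal O|$, whereas $\pi_S$ counts it with weight one. Orders with an automorphism come mainly from units with minimal polynomial $t^4-at^3+bt^2\mp at+1$. There are about $e^{3x/2}$ of these, with class numbers about $e^{2x}/x$.

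The difficulty is to make all other errors smaller than this. The prime geodesic theorem of [Pa], [DP1] is stated with error exponent $3/4$, which would suffice. We do not use it, because we cannot complete the last step of its proof. If the zeta function has $O(t^D)$ zeros up to height $t$, that argument yields the exponent $1-1/(2D)$, as we recall Avdispahić and Gušić have also observed. Here $D=5$, so the error is $e^{18x/5}$, which exceeds the secondary term. To pass this barrier we combine the trace formula with an arithmetic estimate in short intervals, as Bykovskii [By] and Soundararajan and Young [SY] did for the modular surface.

Section 1 passes from orders to polynomials. Section 2 expresses the class number sum attached to a polynomial as a residue of a weighted form of Yun's zeta function [Yu]. Section 3 bounds Artin $L$-functions on average. Section 4 proves the short interval estimate by Poisson summation over the coefficients, a device used in [Al], [DE]. Section 5 applies the trace formula, Section 6 computes the secondary term, and Section 7 proves the theorems.

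Two limitations remain. Without $Z(\beta)$ we cannot remove the exceptional set in (a). For $|S|\le1$ no compact quotient is available, and we obtain only Theorem 1.

Throughout, $P=\prod_{p\in S}p$ and $T\ge2$. Implied constants may depend on $S$, $\beta$ and $\varepsilon$, and $\varepsilon$ may change from line to line.

## 1. Orders and Polynomials

Let $\mathcal P$ be the set of $f=t^4-at^3+bt^2-ct+1\in\mathbb Z[t]$ with roots $re^{\pm i\theta}$, $r^{-1}e^{\pm i\phi}$, where $r>1$ and $0<\theta,\phi<\pi$. Put $l(f)=2\log r$. Such an $f$ is irreducible, since $r^{-2}\notin\mathbb Z$. Let $A_f=\mathbb Z[t]/(f)$, let $F=F_f$ be its field of fractions and $D_f$ its discriminant, and let $u$ be the class of $t$. We have
$$a=2r\cos\theta+2r^{-1}\cos\phi,\quad c=2r\cos\phi+2r^{-1}\cos\theta,\quad b=r^2+r^{-2}+4\cos\theta\cos\phi,$$
$$\sqrt{D_f}=4r^4\sin\theta\sin\phi\,J(f),\qquad J(f)=\prod_\pm|1-r^{-2}e^{i(\theta\pm\phi)}|^2 .$$
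Thus $4b-a^2=4r^2\sin^2\theta+O(1)$, and likewise for $c$. Writing $y_+=\max(y,0)$, we get
$$b=r^2+O(1),\qquad a,c\ll r,\qquad \sqrt{D_f}=b\sqrt{(4b-a^2)_+(4b-c^2)_+}+O(r^3).\tag{1.1}$$

**Lemma 1.1.** *If $b>16$ and both $4b-a^2$ and $4b-c^2$ exceed $32$, then $f\in\mathcal P$.*

**Proof:** Let $t$ be real with $|t|\ge1$. If $|t|\le\sqrt b/4$, then $t^2-at+b\ge b/2>|c/t|$. Otherwise $t^2-at+b>8>|c/t|$. So $f(t)>0$. Exchanging $a$ and $c$ deals with $|t|\le1$. Finally $b>6$ forces $r\ne1$. □

Let $\mathcal P^\pm$ be the subset of $\mathcal P$ where $c=\pm a$. For $f\in\mathcal P^\pm$ the ring $A_f$ has the involution $\iota:u\mapsto\pm u^{-1}$. Call $f$ *exceptional* if $F$ contains a real quadratic field, or an imaginary quadratic field $k$ with $N_{F/k}u\neq\pm1$.

**Lemma 1.2.** *(a) There are $O(T^2)$ exceptional $f$ with $r\le T$.*

*(b) Let $f$ be non-exceptional. If $c\ne\pm a$, its Galois group is $A_4$ or $S_4$, and $\operatorname{Aut}F=1$. Otherwise $f$ lies in exactly one of $\mathcal P^\pm$, its Galois group is dihedral of order 8, and $\operatorname{Aut}F=\{1,\iota\}$, with fixed field $\mathbb Q(\sqrt{a^2-4b\pm8})$.*

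*(c) A given field arises from $O(\log T)$ polynomials with $r\le T$.*

**Proof:** If $F$ has a real quadratic subfield, it is a CM field. Then $r^2+r^{-2}$ is the trace of $u\bar u$, hence an integer. Also $u/\bar u$ is a root of unity, which leaves finitely many $\theta,\phi$. If $F$ contains an imaginary quadratic field $k$, then
$$f=(t^2-vt+\zeta)(t^2-\bar vt+\bar\zeta)$$
with $v\in\mathcal O_k$, $|v|\le r+1$, and $\zeta=N_{F/k}u$ a root of unity. If $\zeta\ne\pm1$, there are only two possible $k$. This proves (a).

If $\zeta=\pm1$, then $c=\pm a$ and $v^2-av+b\mp2=0$. A totally complex quartic Galois field has a real quadratic subfield, and a quartic field without quadratic subfields has group $A_4$ or $S_4$. This gives (b). Part (c) follows from the unit theorem, since $l(f)$ is bounded away from zero on $\mathcal P$. □

Put $\lambda_S(\mathcal O)=0$ if the conditions at $S$ fail, and let $\mu(\mathcal O)$ be the number of roots of unity in $\mathcal O$. Define
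$$W(f)=\sum_{A_f\subset\mathcal O\subset F}\frac{\lambda_S(\mathcal O)h(\mathcal O)R(\mathcal O)}{\mu(\mathcal O)} .$$
For $f\in\mathcal P^\pm$ let $W^\pm(f)$ be the same sum over the $\iota$-stable orders. The functions to be estimated are
$$\psi(x)=\frac12\sum_{f\in\mathcal P,\ l(f)\le x}W(f),\qquad \psi^\pm(x)=\frac12\sum_{f\in\mathcal P^\pm,\ l(f)\le x}W^\pm(f).$$
We write $\Delta(x)=\psi(x)-e^{4x}/8$.

## 2. The Zeta Function of a Polynomial

### 2.1 Euler–Poincaré functions

Let $X_p$ be the set of $u$-stable lattices in $F_p=F\otimes\mathbb Q_p$, and write $\mathcal O(M)$ for the multiplier ring of $M$. For an $F_p^\times$-invariant function $\chi$ on $X_p$ put
$$\langle\chi\rangle=\sum_{M\in F_p^\times\backslash X_p}\chi(M)\,[\mathcal O_{F,p}^\times:\mathcal O(M)^\times].$$

For $p\notin S$ let $\chi_p=1$. For $p\in S$ and $g\in \mathrm{Mat}_4(\mathbb F_p)$ let
$$\chi_p(g)=4\sum_{j=0}^3\frac{(-1)^j}{j+1}\,\#\{g\text{-stable chains }0\subsetneq V_1\subsetneq\dots\subsetneq V_j\subsetneq\mathbb F_p^4\},$$
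and put $\chi_p(M)=\chi_p(u\,|\,M/pM)$. This is a form of Kottwitz's Euler–Poincaré function [Ko].

**Lemma 2.1.** *Let $p\in S$. The mean of $\chi_p$ over $\mathrm{SL}_4(\mathbb F_p)$ is $1$. The number $\langle\chi_p\rangle$ is the inertia degree of $p$ if $F_p$ is a field, and is $0$ otherwise.*

**Proof:** The group is transitive on the chains of each type, so the mean is $4\sum_j\binom3j(-1)^j/(j+1)=1$.

Write $F_p=F_1\times\dots\times F_d$. Let $e_1$ be the ramification index of $F_1$, and let $\Lambda$ be generated by uniformisers of $F_2,\dots,F_d$. The element $u$ preserves types in the building of $\mathrm{PGL}_4(\mathbb Q_p)$. Its fixed set is therefore a subcomplex with vertex set $X_p/p^{\mathbb Z}$. This set is convex, hence contractible.

The group $\Lambda\cong\mathbb Z^{d-1}$ acts freely on its simplices with finitely many orbits. So the quotient has Euler characteristic $1$ if $d=1$, and $0$ otherwise. The $j$-simplices through $M$ correspond to the stable chains of length $j$ in $M/pM$. The Euler characteristic therefore also equals
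$$\tfrac14\sum_{M\in p^{\mathbb Z}\Lambda\backslash X_p}\chi_p(M)=\tfrac{e_1}4\langle\chi_p\rangle .\qquad\square$$

For $f\in\mathcal P^\pm$ put $\chi_p^\pm=\chi_p$ if $p\in S$. If $p\notin S$, let $\chi_p^\pm(M)$ be $1$ when $\mathcal O(M)$ is $\iota$-stable, and $0$ otherwise.

The lattices locally isomorphic to a given one with multiplier ring $\mathcal O$ fall into $h_F[\hat{\mathcal O}_F^\times:\hat{\mathcal O}^\times]/[\mathcal O_F^\times:\mathcal O^\times]$ classes. Moreover $[\mathcal O_F^\times:\mathcal O^\times]=R(\mathcal O)\mu_F/(R_F\mu(\mathcal O))$. With Lemma 2.1 this gives
$$W(f)=\frac{h_FR_F}{\mu_F}\prod_p\langle\chi_p\rangle,\qquad W^\pm(f)=\frac{h_FR_F}{\mu_F}\prod_p\langle\chi_p^\pm\rangle.\tag{2.1}$$

### 2.2 Counting ideals

For an ideal $I\subset\mathbb Z[t]$ let $I_{<k}$ be the set of its elements of degree less than $k$. The next lemma is a version of Szekeres' normal form [Sz]. It also holds over $\mathbb Z_p$, with the $n_j$ powers of $p$.

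**Lemma 2.2.** *An ideal of finite index containing a monic polynomial of degree $k$ is the last term of a unique chain*
$$I_0=\mathbb Z[t],\qquad I_j=n_jI_{j-1}+(g_j)\quad(1\le j\le k),$$
*with $n_j\geq 1$ and $g_j\in I_{j-1}$ monic of degree $j$. We have $[I_{j-1}:I_j]=n_j^j$. Given $I_{j-1}$ and $n_j$, the possible $I_j$ correspond bijectively to the $n_j^j$ classes of $g_j$ modulo $n_j(I_{j-1})_{<j}$.*

**Proof:** Let $g\in I$ be monic of degree $k$. Let $n$ generate the group of coefficients $v_{k-1}$ of $t^{k-1}$ in the elements $v\in I_{<k}$. The map $v\mapsto tv-v_{k-1}g$ preserves $I_{<k}$ and is the shift modulo $n$. Hence $I_{<k}\subset n\mathbb Z[t]$.

The ideal $I'=\{v:nv\in I\}=n^{-1}I_{<k}\oplus(g)$ contains a monic polynomial of degree $k-1$, and $I=nI'+(g)$. Existence follows by induction. The other claims follow from $I_j=n_j(I_{j-1})_{<j}\oplus(g_j)$. □

Call $(n_1,n_2,n_3)$ the *type* of $I_3$. There are $n_1n_2^2n_3^3$ ideals of this type, and this number is also their index. Taking $g_4=f$, we see that the ideals of finite index in $A_f$ are the ideals $n_4\cdot I_3/(f)$ with $f\in I_3$, each occurring once.

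With $g_0=1$, the choices of $g_k$ are
$$g_k=tg_{k-1}-\sum_{j<k}x_{j,k-1}\,n_{j+1}\cdots n_{k-1}\,g_j\tag{2.2}$$
with arbitrary integers $x_{j,k-1}$. In the basis $n_{j+1}\cdots n_3g_j$ $(0\le j\le3)$ of $I_3/(g_4)$, multiplication by $t$ has the matrix
$$\mathsf X=\begin{pmatrix}x_{00}&x_{01}&x_{02}&x_{03}\\ n_1&x_{11}&x_{12}&x_{13}\\0&n_2&x_{22}&x_{23}\\0&0&n_3&x_{33}\end{pmatrix}.$$
Over $\mathbb Z_p$ we shall fix the type and choose the $x_{jk}$ independently according to Haar measure. Then $I_3$ is uniformly distributed among the ideals of its type, and $g_4$ is uniformly distributed among the monic quartics in $I_3$.

**Lemma 2.3.** *Uniformly in $p$ and in the monic quartic $f$, the ring $\mathbb Z_p[t]/(f)$ has $O(p^{(3/4+\varepsilon)j})$ ideals of index $p^j$.*

**Proof:** Fix a type, of index $n$. If $f\in I_3$, then $n$ divides the resultant of $f$ and $g_3$. So $|g_3(\xi)|_p\le n^{-1/4}$ for some root $\xi\in\overline{\mathbb Q}_p$ of $f$.

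For $0<\nu<1$ and $y\in\overline{\mathbb Q}_p$ we have $\int_{\mathbb Z_p}|y-x|_p^{-\nu}dx\le(1-\nu)^{-1}$. Apply this in (2.2) to $x_{22},x_{11},x_{00}$ in turn. It shows that $|g_3(\xi)|_p^{-\nu}$ has expectation at most $(1-\nu)^{-3}$. By Markov's inequality, at most $4(1-\nu)^{-3}n^{1-\nu/4}$ ideals of this type contain $f$. There are at most $(j+1)^3$ choices of $n_1,\dots,n_4$. □

### 2.3 Residues and mean values

Summing over the ideals of finite index in $A_f$, define
$$Z_f(s)=\sum_I\frac{\prod_p\chi_p(I\otimes\mathbb Z_p)}{[A_f:I]^{s}}=\sum_n\frac{\alpha_f(n)}{n^{s}}=\prod_pZ_{f,p}(s).$$
For $f\in\mathcal P$ let $z(f)$ be its residue at $s=1$. Define $Z_f^\pm$, $\alpha_f^\pm$, $z^\pm(f)$ in the same way from $\chi_p^\pm$.

**Proposition 2.4.** *For $f\in\mathcal P$, the quotient $Z_f(s)/\zeta_F(s)$ is holomorphic and $O(r^\varepsilon)$ in $\operatorname{Re}s\ge4/5$. Moreover*
$$W(f)=\frac{\sqrt{D_f}}{4\pi^2}\,z(f),\qquad z(f)\ll r^{\varepsilon}.$$
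*The same holds for $Z_f^\pm$ and $W^\pm$.*

**Proof:** For $p\nmid PD_f$ the local factors agree. At the other primes their quotient is bounded, by Lemma 2.3.

The ring $A_f$ is monogenic, so it is isomorphic to its dual. By [Yu, §2], the sum of $[A_{f,p}:I]^{-s}$ over the ideals in the class of $M\in X_p$ is then $\zeta_{F,p}(s)$ times a polynomial in $p^{-s}$. At $s=1$ this polynomial has the value $[\mathcal O_{F,p}^\times:\mathcal O(M)^\times]/[\mathcal O_{F,p}:A_{f,p}]$. Thus
$$Z_{f,p}(1)=\zeta_{F,p}(1)\langle\chi_p\rangle/[\mathcal O_{F,p}:A_{f,p}],\tag{2.3}$$
and likewise for $Z^\pm_{f,p}$. Now use (2.1), the class number formula, and $\operatorname{Res}_{s=1}\zeta_F\ll D_F^\varepsilon$. □

Fix $V\in C_c^\infty(1,2)$ with $\int V=1$ and Mellin transform $\tilde V$. For $4/5\le\sigma<1$ and $N\geq1$ we obtain
$$\frac1N\sum_n\alpha_f(n)V\Big(\frac nN\Big)-z(f)=\frac1{2\pi i}\int_{(\sigma)}Z_f(s)\tilde V(s)N^{s-1}ds,\tag{2.4}$$
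and likewise for $Z_f^\pm$. Taking $\sigma=1-\varepsilon$ and using the convexity bound shows that (2.4) is always $O(r^\varepsilon)$.

The coefficient $\alpha_f(n)$ is defined for all $(a,b,c)\in\mathbb Z^3$ and has period $Pn$. Let $\bar\alpha(n)$ be its mean.

**Lemma 2.5.** $N^{-1}\sum_n\bar\alpha(n)V(n/N)=1+O(N^{-1/5})$.

**Proof:** We compute the Euler factors $\bar Z_p(s)$ of $\sum\bar\alpha(n)n^{-s}$. If $I_3$ contains an $f$ with $f(0)\in\mathbb Z_p^\times$, then $t$ is invertible modulo $I_3$. So $I_3$ contains some $v$ of degree at most $3$ with $v(0)=1$. Adding multiples of $pv$ to $f$ does not change $\mathsf X$ modulo $p$. We may therefore average over $f(0)\equiv1\bmod p$ instead of $f(0)=1$. This gives
$$\bar Z_p(s)=\zeta_p(4s)\sum_{n_1,n_2,n_3}(n_1n_2^2n_3^3)^{-s}\;p\,\mathbb E\big[\chi_p(\mathsf X)\,1_{\det\mathsf X\equiv1\ (p)}\big].$$

Let $p\notin S$. Modulo $p$ the matrix $\mathsf X$ is block triangular, and the determinants of its diagonal blocks are independent and uniformly distributed. Hence $p\,\mathbb E[\cdots]=(1-1/p)^{\#\{k\,:\,p\mid n_k\}}$ and
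$$\bar Z_p(s)=\zeta_p(4s)\prod_{k=1}^3\frac{\zeta_p(ks)}{\zeta_p(ks+1)},\qquad \bar Z_p(1)=\zeta_p(1).$$

Let $p\in S$. The series converges for $\operatorname{Re}s>0$. At $s=1$ the sum over types is $\zeta_p(1)\zeta_p(2)\zeta_p(3)$ times an average in which $n_k\bmod p$ is $0$ with probability $p^{-k}$, and is $1$ otherwise.

Up to conjugacy, $\mathsf X$ is then a uniformly random element of $\mathrm{Mat}_4(\mathbb F_p)$. To see this, conjugate a uniformly random matrix by $\mathrm{GL}_3$ so that the first three entries of its last row become $(0,0,1)$ or $(0,0,0)$. The latter has probability $p^{-3}$, and the other entries stay uniform. Then repeat with $\mathrm{GL}_2$ and $\mathrm{GL}_1$. By Lemma 2.1,
$$\bar Z_p(1)=\zeta_p(1)\zeta_p(2)\zeta_p(3)\zeta_p(4)\,p^{-15}|\mathrm{SL}_4(\mathbb F_p)|=\zeta_p(1).$$

So $\sum\bar\alpha(n)n^{-s}$ is $\zeta(s)$ times a function which is holomorphic and bounded in $\operatorname{Re}s\ge4/5$ and equals $1$ at $s=1$. Mellin inversion finishes the proof. □

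## 3. Artin $L$-functions on Average

The next proof uses the large sieve of Duke and Kowalski [DK], with Cauchy's identity as in [TZ]. Short sums are raised to a power, as in [LS].

**Proposition 3.1.** *Let $\mathcal R$ be a set of $O(Q)$ inequivalent, non-trivial, irreducible, monomial Artin representations over $\mathbb Q$, of dimension at most $3$ and conductor $O(T^8)$. Suppose that either $\sigma=19/20$ and $T^{22/7}\le Q\le T^4$, or $\sigma=59/60$ and $T\le Q\le T^4$. Then for $\operatorname{Re}s=\sigma$,*
$$\sum_{\rho\in\mathcal R}|L(s,\rho)|^2\ll QT^\varepsilon|s|^4 .$$

**Proof:** Let $\lambda_\rho(n)$ be the coefficients of $L(s,\rho)$, and let $\Phi_\rho(p)$ be the Frobenius acting on the inertia invariants. Write
$$\prod_p\det\big(1-\Phi_\rho(p)\otimes\overline{\Phi_{\rho'}(p)}\,p^{-s}\big)^{-1}=\sum_n\lambda_{\rho,\rho'}(n)n^{-s}.$$
By Cauchy's identity for Schur polynomials, the matrix $(\lambda_{\rho,\rho'}(n))_{\rho,\rho'}$ is positive semi-definite for every $n$. For squarefree $n$ its entries are $\lambda_\rho(n)\overline{\lambda_{\rho'}(n)}$.

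The series equals $L(s,\rho\otimes\bar\rho')$ times at most nine factors $1-\omega p^{-s}$, $|\omega|=1$, at each ramified prime. By Mackey's formula $L(s,\rho\otimes\bar\rho')$ is a product of Hecke $L$-functions. It has conductor $O(T^{48})$, and is entire except for a simple pole at $s=1$ when $\rho=\rho'$. Moving the contour to $\operatorname{Re}s=\varepsilon$ and using convexity gives
$$\sum_n\lambda_{\rho,\rho'}(n)e^{-n/M}\ll(MT)^\varepsilon\,(M1_{\rho=\rho'}+T^{24}).$$
By positivity and duality, for any $v_m$ supported on squarefree $m\le M$,
$$\sum_\rho\Big|\sum_mv_m\lambda_\rho(m)\Big|^2\ll(MT)^\varepsilon(M+QT^{24})\sum_m|v_m|^2.\tag{3.1}$$

Put $Y=T^{4/\sigma}$. The convexity bound on the imaginary axis gives
$$L(s,\rho)=\sum_n\lambda_\rho(n)n^{-s}e^{-n/Y}+O(T^\varepsilon|s|^2).$$
Let $B_\rho$ be the part of the sum with $K<n\le2K$. We may assume $T^\varepsilon\le K\le YT^\varepsilon$. Let $k$ be least with $K^k\ge QT^{24}$. It is bounded in terms of $\varepsilon$.

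In $B_\rho^k$ write $n_1\cdots n_k=dm$, with $d$ powerful, $m$ squarefree and $(d,m)=1$. Then $\prod\lambda_\rho(n_i)=\lambda_\rho(m)\prod\lambda_\rho(d_i)$, where $d_i=(n_i,d)$. For fixed $d_1,\dots,d_k$, (3.1) bounds the $\ell^2(\mathcal R)$-norm of the sum over $m$ by $T^\varepsilon K^{k(1-\sigma)}d^{-1/2}$. The sum of $d^{-1/2}$ over powerful $d\le(2K)^k$ is $O(T^\varepsilon)$. Hence
$$\sum_\rho|B_\rho|^{2k}\ll T^\varepsilon K^{2k(1-\sigma)}\ll T^\varepsilon(QT^{24+4/\sigma})^{2(1-\sigma)}\ll QT^\varepsilon$$
in both cases. Hölder's inequality gives $\sum_\rho|B_\rho|^2\ll QT^\varepsilon$. □

## 4. Estimating $\psi(x)$ in Short Intervals

**Lemma 4.1.** *Let $T\le H\le T^2$ and $1\le N\le T^4$. Let $w(a,b,c)$ be smooth and supported in a box with sides $Y_2,Y_1,Y_0\ge1$, where $Y_0,Y_2\ll T$ and $Y_1\ll H$. Suppose that $\partial_a^i\partial_b^j\partial_c^kw\ll_{i,j,k} Y_2^{-i}Y_1^{-j}Y_0^{-k}$. Then*
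$$\frac1N\sum_{N\le n\le2N}\Big|\sum_{a,b,c}w(a,b,c)\,\alpha_f(n)-\bar\alpha(n)\int w\Big|\ll T^\varepsilon(N+HN^{1/2}+HT).$$

**Proof:** Fix $n_2,n_3,n_4$. Put $m=n_2n_3$, $N_1=N/(n_2^2n_3^3n_4^4)$ and $\mathcal V=Y_0Y_1Y_2$, so that $N_1\le n_1\le2N_1$. Identify $(a,b,c)$ with $-at^2+bt-c$.

If $I_3$ contains some $f$, then $t$ is invertible modulo $I_3$. So the triples with $f\in I_3$ form a coset of $\Lambda=(I_3)_{<3}$, a lattice of index $n_1n_2^2n_3^3$. The matrix $\mathsf X\bmod P$, and with it the weight of the ideal, is constant on cosets of $P\Lambda$.

Apply Poisson summation to each of these cosets. The zero frequencies add up to the main term. Up to a negligible amount, the other frequencies contribute
$$\ll\frac{\mathcal V}{n_1n_2^2n_3^3}\,\#\{\xi\in(P\Lambda)^*\smallsetminus\{0\}:\ |\xi_j|\le T^\varepsilon/Y_j\}.$$

Write $I_1=(n_1,t-y)$, with $y$ a unit modulo $n_1$. Since $I_3\supset mI_1$, we have $Pm\xi\in\mathbb Z^3+\mathbb Z(1,y,y^2)/n_1$. Write $Pm\xi=(k_0,k_1,k_2)/d$ in lowest terms. Then $d\mid n_1$, each $k_j$ is prime to $d$, and
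$$k_1\equiv k_0y\pmod d,\qquad d\mid k_0k_2-k_1^2,\qquad k_j\ll dmT^\varepsilon/Y_j .$$
A given pair $(d,k)$ arises from $O(N_1^2/d^2)$ ideals $I_1$, and each $I_1$ arises from $n_2^2n_3^3$ ideals $I_3$. The total error is thus $\ll N_1\mathcal V\sum_{d,k}d^{-2}$.

For $d=1$, the number of $k\ne0$ is $\ll T^\varepsilon(m^3+m^2H+mHT)/\mathcal V$.

For $d>1$ no $k_j$ vanishes. Restrict to $D<d\le2D$. By the divisor bound there are $\ll T^\varepsilon D^3m^3/\mathcal V$ pairs with $k_0k_2\ne k_1^2$, and $\ll T^\varepsilon D^2m/Y_1$ pairs with $k_0k_2=k_1^2$.

As $D\ll N_1$, the error is
$$\ll T^\varepsilon N_1(N_1m^3+m^2H+mHT).$$
Summing over $n_2^2n_3^3n_4^4\le2N$ gives $\ll T^\varepsilon N(N+HN^{1/2}+HT)$. □

Call $\beta$ *admissible* if $\beta=19/20$, or if $7/8\le\beta<19/20$ and $Z(\beta)$ holds.

**Proposition 4.2.** *Let $\beta$ be admissible, $T=e^{x/2}$ and $T^{8/7}\le H\le T^{8/5}$. If $e^x\le e^{x'}\le e^x+H$, then*
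$$\Delta(x')-\Delta(x)\ll T^{4+\varepsilon}(T^2H)^{1/(2-\beta)}.$$

**Proof:** Put $Q=T^2H$ and $N=Q^{1/(2-\beta)}$. Then $N\ge Q^{8/9}\ge H^2\ge HT$, and we may discard errors $O(T^{4+\varepsilon}N)$.

By (1.1) and Proposition 2.4 we may replace the condition $x<l(f)\le x'$ by $e^x<b\le e^{x'}$. We may also replace $\sqrt{D_f}$ by
$$T^2\sqrt{(4T^2-a^2)_+(4T^2-c^2)_+}.$$
The latter costs $O(T^{4+\varepsilon}H^2)$, since $\sum_a\sqrt{(4b-a^2)_+}=2\pi b+O(T)$ and each term increases with $b$.

The new weight is supported on a product of three intervals. Remove smoothly the values of $a,c$ within about $TN/Q$ of an endpoint, and the values of $b$ within about $HN/Q$ of an endpoint. This affects $O(N)$ triples. Split the rest by smooth dyadic partitions of unity according to the distances from the endpoints. We obtain $O(\log^3T)$ weights $T^4w$, with $w$ as in Lemma 4.1. For large $T$, all integer points in their supports lie in $\mathcal P$ by Lemma 1.1.

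We next sum the absolute value of (2.4) over these points. The $O(HT)$ polynomials which are exceptional or have $c=\pm a$ contribute $O(HT^{1+\varepsilon})$. For the others $\zeta_F=\zeta\cdot L(\cdot,\rho)$, where $\rho$ is a faithful, irreducible, monomial representation of $A_4$ or $S_4$ of dimension three. By Lemma 1.2(c), each $\rho$ occurs $O(\log T)$ times.

If $\beta=19/20$, Propositions 2.4 and 3.1 and the Cauchy–Schwarz inequality bound the contribution of these polynomials by $T^\varepsilon QN^{\beta-1}=T^\varepsilon N$. Under $Z(\beta)$, Littlewood's argument with the Borel–Carathéodory and three circles theorems gives $\zeta_F(s)\ll(D_F|s|)^\varepsilon$ on $\operatorname{Re}s=\beta+\varepsilon$, and the same bound follows.

Lemmas 4.1 and 2.5 now give $\sum w\,z(f)=\int w+O(T^\varepsilon N)$. Adding up the pieces,
$$\psi(x')-\psi(x)=\frac{T^2(2\pi T^2)^2}{8\pi^2}(e^{x'}-e^x)+O(T^{4+\varepsilon}N).$$
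The main term is $(e^{4x'}-e^{4x})/8+O(T^4H^2)$. □

Take $\beta=19/20$ and $H=T^{8/5}$, and sum over consecutive intervals. For every finite $S$ we get
$$\Delta(x)\ll e^{(4-3/35+\varepsilon)x}.\tag{4.1}$$

## 5. Division Algebras and the Selberg Trace Formula

In this section $|S|\ge2$. Choose distinct $p_1,p_2\in S$. Let $\mathcal D$ be the division algebra of degree four over $\mathbb Q$ with invariants $\frac14$ at $p_1,p_2$, $\frac12$ at $\infty$, and $0$ elsewhere. In contrast to [Pa] it is ramified at infinity: $\mathcal D_\infty^\times=\mathbb R_{>0}\times\mathrm{SL}_2(\mathbb H)$. The symmetric space is therefore hyperbolic $5$-space. An element with reduced characteristic polynomial $f\in\mathcal P$ has translation length $l(f)$ and rotation angles $\theta\pm\phi$.

Let $g\in C_c^\infty(\mathbb R)$ be even and vanish near $0$, and put $\hat g(t)=\int g(l)e^{itl}dl$. On the compact quotient $\mathbb R_{>0}\mathcal D^\times\backslash\mathcal D_{\mathbb A}^\times$ we use the test function with the following components:

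- at $\infty$, the spherical function with Abel transform $g$;
- at $p_1,p_2$, the indicator function of the units of the maximal order;
- at any other $p$, the function $\chi_p$ on $\mathrm{GL}_4(\mathbb Z_p)$, extended by zero.

The spectral side of the trace formula is $\sum_jm_j\hat g(t_j)$. Here $4+t_j^2$ runs over the Laplace eigenvalues of a fixed finite union of compact hyperbolic $5$-orbifolds. The $m_j$ are the eigenvalues of the finite part of the test function, so they are bounded. The local Weyl law gives
$$\#\{j:|t_j-y|\le1\}\ll(1+|y|)^4.\tag{5.1}$$

**Lemma 5.1.** *If $t_j$ is not real, then $t_j=\pm2i$ or $|t_j|\le1$.*

**Proof:** Let $t_j=2i\nu$ with $0<\nu<1$. The corresponding representation $\pi'$ of $\mathrm{GL}_2(\mathbb H)$ is induced from $\mathrm{Nrd}^{\nu}\otimes\mathrm{Nrd}^{-\nu}$ and has infinitesimal character $(\pm\nu\pm\frac12)$. It is a component of an automorphic representation. By the global Jacquet–Langlands correspondence [BR], its character agrees up to sign, on matching regular elements, with that of an irreducible unitary representation $\pi$ of $\mathrm{GL}_4(\mathbb R)$.

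By Vogan's classification [Vo], $\pi$ is induced from unitary characters, discrete series and Speh representations, some of them in pairs twisted by $|\det|^{\pm\eta}$ with $0<\eta<\frac12$. The character of $\pi$ does not vanish on $\mathbb C^\times\times\mathbb C^\times$, so all blocks have even size. If there is one block, the infinitesimal character has real parts in $\frac12\mathbb Z$, and so $\nu=\frac12$. If there are two, comparing the exponents of the induced characters gives $\nu=\eta<\frac12$. □

**Lemma 5.2.** *For a constant $C>0$,*
$$\sum_jm_j\hat g(t_j)=C\sum_{f\in\mathcal P}W(f)\frac{g(l(f))}{e^{2l(f)}J(f)}+\sum_\gamma W_\gamma\frac{g(l_\gamma)}{e^{2l_\gamma}} .$$
*In the last sum $l_\gamma>0$ and $W_\gamma\ll e^{(2+\varepsilon)l_\gamma}$, and there are $O(e^{x/2})$ terms with $l_\gamma\le x$.*

**Proof:** Conjugacy classes in $\mathcal D^\times$ are determined by their characteristic polynomials, which are powers of irreducible ones. Only integral polynomials with constant term $1$ contribute. We give maximal compact subgroups of centralisers volume one.

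At $\infty$, the orbital integral of an element of length $l>0$ is a fixed multiple of $g(l)e^{-2l}/J$, see [Wa]. It thus vanishes at regular elements of small length. By Harish-Chandra's limit formula it also vanishes when $l=0$.

A polynomial $f\in\mathcal P$ occurs if and only if $p_1,p_2$ are non-decomposed in $F$. Its volume factor is a fixed multiple of $h_FR_F/\mu_F$. For $p\ne p_1,p_2$ the orbital integral is $\langle\chi_p\rangle$. For $p=p_1,p_2$ it is the index of the value group of $F_p$ in that of $\mathcal D_p$, which is the inertia degree. Now (2.1) gives the first sum.

The remaining $\gamma$ satisfy $\gamma^2-v\gamma\pm1=0$ with $v\in\mathbb Z$, $v\ll e^{l_\gamma/2}$, and generate a real quadratic field $k$. Write $v^2\mp4=d_k\mathfrak f^2$. The centraliser is a totally definite quaternion algebra over $k$, split at all finite places not above $p_1,p_2$. By Eichler's mass formula the volume factor is $\ll h_kR_kd_k^{3/2}\ll d_k^{2+\varepsilon}$. The orbital integrals at $p_1,p_2$ are bounded.

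Let $p$ be another prime and $p^e\|\mathfrak f$. The orbital integral of the indicator function of $\mathrm{GL}_4(\mathbb Z_p)$ counts the $\gamma$-stable lattices $M$ with $\mathcal O_{k,p}M=\mathcal O_{k,p}^2$. Such an $M$ contains $p^e\mathcal O_{k,p}^2$, and its image modulo $p$ has dimension at least two. So $\mathcal O_{k,p}^2/M\cong\mathbb Z/p^i\times\mathbb Z/p^j$ with $e\ge i\ge j$. Each pair $(i,j)$ occurs at most $4p^{3i+j}$ times, and the count is $1$ if $e=0$. Hence $W_\gamma\ll(d_k\mathfrak f^2)^{2+\varepsilon}$. □

**Proposition 5.3.** *Let $|S|\ge2$ and let $\beta$ be admissible. Then*
$$\Delta(x)\ll e^{(2+8/(9-4\beta)+\varepsilon)x},\qquad\int_y^{y+1}\Delta(x)^2dx\ll e^{(7-1/187+\varepsilon)y}.$$

**Proof:** Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and put $\varphi^*(s)=\int e^{sv}\varphi(v)dv$. For $0<\delta<1$ let $\psi_\delta(x)=\int\psi(x+\delta v)\varphi(v)dv$, and define $\Delta_\delta$ likewise. Let $\omega$ be a fixed smooth function which vanishes near $0$ and equals $1$ from the least length in Lemma 5.2 onwards. For large $x$ take
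$$g(l)=e^{2|l|}\,\omega(|l|)\int_{(|l|-x)/\delta}^\infty\varphi(v)\,dv .$$

Since $1/J(f)=1+O(e^{-l(f)})$, the geometric side is $2C\psi_\delta(x)+O(e^{(3+\varepsilon)x})$. Integration by parts gives
$$\hat g(t_j)=\sum_{s=2\pm it_j}\Big(\frac{e^{sx}}s\varphi^*(\delta s)+O(|s|^{-10})\Big),$$
except that a term with $s=0$ is to be replaced by $O(x)$.

The terms with $s=4$ give a constant multiple of $e^{4x}\varphi^*(4\delta)$. Fixing $\delta$ and letting $x\to\infty$, we see from (4.1) that they equal $2C$ times the smoothing of $e^{4x}/8$. By Lemma 5.1 it follows that
$$2C\Delta_\delta(x)=\sum_{t_j\in\mathbb R}m_j\sum_{s=2\pm it_j}\frac{e^{sx}}s\varphi^*(\delta s)+O(e^{(3+\varepsilon)x}).$$

By (5.1), the coefficients $m_j\varphi^*(\delta s)/s$ with $n-1\le|t_j|<n$ have total size $\ll n^3(1+\delta n)^{-10}$. We sum these sizes for a pointwise bound. For the mean square we sum their squares, by Gallagher's lemma. This gives
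$$\Delta_\delta(x)\ll e^{2x}\delta^{-4}+e^{(3+\varepsilon)x},\qquad\int_y^{y+1}\Delta_\delta(x)^2dx\ll e^{4y}\delta^{-7}+e^{(6+\varepsilon)y}.$$

Let $T=e^{x/2}$ and $\delta\asymp T^{-\tau}$ with $\frac25<\tau<\frac67$. Proposition 4.2 gives
$$\Delta(x)-\Delta_\delta(x)\ll T^{4+(4-\tau)/(2-\beta)+\varepsilon}.$$
For the first claim take $\tau=4/(9-4\beta)$, so that $(4-\tau)/(2-\beta)=4\tau$. For the second take $\beta=19/20$ and $\delta=e^{-\tau y/2}$ with $\tau=160/187$. Then
$$\tfrac{20}{21}(4-\tau)=\tfrac72\tau=3-\tfrac1{187}.\qquad\square$$

## 6. Estimating $\psi^\pm(x)$

Let $S$ be any finite set again, and let $f=t^4-at^3+bt^2\mp at+1$. Define
$$\mathfrak S^\pm=\prod_p\Big(1-\frac1p\Big)\int_{\mathbb Z_p^2}Z^\pm_{f,p}(1)\,da\,db .$$

**Proposition 6.1.** *The products converge, with $\mathfrak S^+>0$ and $\mathfrak S^-\ge0$. For $T=e^{x/2}$,*
$$\psi^\pm(x)=\frac{8\,\mathfrak S^\pm}{21\pi^2}\,T^7+O(T^{7-1/181+\varepsilon}).$$

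**Proof:** If $I\subset A_f$ has index $n$, its multiplier ring is $n^{-1}\{v\in A_f:vI\subset nI\}$, and $nI\supset n^2A_f$. In the basis $1,u,u^2,u^3$, both multiplication and $\iota$ are given by integer polynomials in $a,b$. So $\alpha_f^\pm(n)$ is defined for all $a,b$ and has period $Pn^2$. Let $\bar\alpha^\pm(n)$ be its mean.

We claim that $\mathbb Z_p[t]/(f)$ is a maximal order outside a set of $(a,b)$ of measure $O(p^{-2})$. The discriminant $(a^2-4b\pm8)^2((b\pm2)^2\mp4a^2)$ has $O(p)$ zeros modulo $p$. Non-maximality means that $f\in\mathfrak m^2$ for one of the at most four maximal ideals $\mathfrak m\supset(p,f)$. Since $pt^2\notin\mathfrak m^2$, for given $a$ and $\mathfrak m$ this holds for at most one lift of $b\bmod p$ to $b\bmod p^2$. The claim follows.

The mean number of roots of $f$ modulo $p$ is $1-1/p$. Using Lemma 2.3 on the non-maximal set, we get for $p\notin S$ and $\operatorname{Re}s\ge4/5$
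$$\int Z_{f,p}^\pm(s)\,da\,db=1+p^{-s}+O(p^{-8/5}).$$
This proves convergence, and it gives
$$N^{-1}\sum_n\bar\alpha^\pm(n)V(n/N)=\mathfrak S^\pm+O(N^{-1/5}).\tag{6.1}$$

For $p\notin S$ we have $Z_{f,p}^\pm(1)\ge1$. For $p\in S$, (2.3) and Lemma 2.1 show that it is non-negative, and positive when $f$ is irreducible modulo $p$. With the sign $+$ this happens for the minimal polynomial of an element of order $p^2+1$ in $\mathbb F_{p^4}^\times$. Hence $\mathfrak S^+>0$ and $\mathfrak S^-\geq0$.

There are $O(T^3)$ polynomials in $\mathcal P^\pm$ with $r\ll T$. For the non-exceptional ones $\zeta_F=\zeta\cdot L(\cdot,\eta_k)L(\cdot,\rho)$, where $\eta_k$ is the character of the quadratic subfield $k$ and $\rho$ is the two-dimensional dihedral representation. Let $\operatorname{Re}s=59/60$. Proposition 3.1 and Lemma 1.2(c) give $\sum_f|L(s,\rho)|^2\ll T^{3+\varepsilon}|s|^4$. Each value of $a^2-4b\pm8=d_km^2$ occurs $O(T)$ times. Applying Proposition 3.1 for each $m$, we also get
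$$\sum_f|L(s,\eta_k)|^2\ll T^{1+\varepsilon}|s|^4\sum_{m\ll T}\max(T,T^2/m^2)\ll T^{3+\varepsilon}|s|^4 .$$

By the Cauchy–Schwarz inequality, (2.4), (1.1) and Lemmas 1.1 and 1.2(a), for $1\le N\le T^{1/3}$ we have
$$\psi^\pm(x)=\frac1{8\pi^2N}\sum_nV\Big(\frac nN\Big)\sum_{a}\sum_{b\le T^2}b\,(4b-a^2)_+\,\alpha_f^\pm(n)+O(T^{7+\varepsilon}N^{-1/60}).$$
Over a residue class of $(a,b)$ modulo $q=Pn^2$, the sum of $b(4b-a^2)_+$ is $q^{-2}\big(\frac{64}{21}T^7+O(qT^6)\big)$. Also $\alpha_f^\pm(n)\ll n$ by Lemma 2.3. With (6.1) we obtain the main term, with error $O(T^{7+\varepsilon}N^{-1/60}+T^6N^3)$. Choose $N=T^{60/181}$. □

## 7. Comparing Polynomials and Orders

Let $\vartheta_S(x)$ be the sum defining $\pi_S(x)$ with the extra factor $R(\mathcal O)$.

**Proposition 7.1.** $\vartheta_S(x)=\psi(x)+\psi^+(x)+\psi^-(x)+O(e^{(3+\varepsilon)x})$.

**Proof:** Let $\mathcal O\in O^c(S)$. The proper subfields of its field $F$ have finite unit groups. So every unit $u\in\mathcal O$ of infinite order generates $F$, and its minimal polynomial $f$ lies in $\mathcal P$. For each $m\ge1$ there are $2\mu(\mathcal O)$ units with $l(f)=mR(\mathcal O)$, and $\operatorname{Aut}\mathcal O$ acts freely on them.

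Isomorphism classes of pairs $(\mathcal O,u)$ with minimal polynomial $f$ correspond bijectively to the orders of $F_f$ containing $A_f$. Therefore
$$\sum_{m\ge1}\vartheta_S(x/m)=\frac12\sum_{l(f)\le x}\ \sum_{\mathcal O\supset A_f}|\operatorname{Aut}\mathcal O|\,\frac{\lambda_S(\mathcal O)h(\mathcal O)R(\mathcal O)}{\mu(\mathcal O)},$$
where $f$ runs over the elements of $\mathcal P$ whose field has no real quadratic subfield.

By Lemma 1.2(b), the inner sum for non-exceptional $f$ is $W(f)+W^\pm(f)$ if $f\in\mathcal P^\pm$, and is $W(f)$ otherwise. By Lemma 1.2(a) and Proposition 2.4, the exceptional $f$ contribute $O(e^{(3+\varepsilon)x})$ to this sum and to $\psi,\psi^\pm$. The identity also shows that $\vartheta_S(x)\le2\psi(x)\ll e^{4x}$, so the terms $m\ge2$ contribute $O(xe^{2x})$. □

**Proof of Theorems 1 and 2:** Put
$$c_S=\frac4{3\pi^2}(\mathfrak S^++\mathfrak S^-)>0,\qquad \mathcal E(x)=\vartheta_S(x)-\tfrac18e^{4x}-\tfrac27c_Se^{7x/2}.$$
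By Propositions 6.1 and 7.1,
$$\mathcal E(x)=\Delta(x)+O(e^{(7/2-1/362+\varepsilon)x}).$$
Partial summation gives, for every finite $S$,
$$E_S(x)=\frac{\mathcal E(x)}x+\int_1^x\frac{\mathcal E(t)}{t^2}\,dt+O(1).$$
Theorem 1 follows from (4.1), because $3/35>1/12$.

Now let $|S|\ge2$. The mean square bound in (a) follows from Proposition 5.3, with the Cauchy–Schwarz inequality applied to the integral. By Chebyshev's inequality, the set of $x\in[n,n+1]$ with $|E_S(x)|>e^{(7/2-1/400)x}$ has measure $\ll e^{(1/200-1/187+\varepsilon)n}$. This is summable over $n$. So outside a set of finite measure
$$\pi_S(x)-\tfrac12L(4x)\sim\frac{2c_S}7\,\frac{e^{7x/2}}x,$$
which contradicts (0.1).

The exponent $2+8/(9-4\beta)$ in Proposition 5.3 equals $46/13$ for $\beta=19/20$, which gives (b). In (c) we may assume $7/8\le\beta<11/12$, and the exponent is then less than $7/2$. □

We propose the following replacement for (0.1).

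**Conjecture 7.2.** *For every finite set $S$ of primes,*
$$\pi_S(x)=\tfrac12L(4x)+c_SL(7x/2)+O(e^{(3+\varepsilon)x}).$$
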